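# Quantitative model-checking of stochastic hybrid systems in time polynomial in the dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies optimal probabilities of ω-regular properties over piecewise affine hybrid systems with Gaussian noise and stable or hyperbolic modes. Policies observe the state through a polyhedral partition. It is shown that the optimal probability and its complement can be computed to any relative precision, together with a finite-memory policy that attains this precision. For a fixed gain bound and a fixed number of active cell–mode pairs, the algorithm runs in randomized time polynomial in the state dimension and in the size of the automaton. No bound on hitting times is needed. With full state feedback, approximating the optimal probability is undecidable in dimension three.

## 1. Introduction

Controlled discrete-time Markov processes (cdt-MP) over hybrid state spaces are a common model for physical plants that are driven by noise and supervised by software [APLS08, LSAZ22]. Requirements on such plants are often written in linear temporal logic (LTL), or more generally as ω-regular properties.

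Tkachev, Mereacre, Katoen and Abate [TMKA17, Problem 1] asked how to compute the optimal probability of an LTL formula over a cdt-MP with a prescribed precision. They reduced this task to reachability and repeated reachability conditions on a product with an automaton. Their computational results on the unbounded horizon need a contractive power of the dynamic programming operator or a Lyapunov-like function, and general Rabin conditions were left open.

Two obstacles stand in the way of an efficient solution. The first is *dimension*: a grid over $\mathbb R^n$ has exponentially many cells. The second is *time*: when the outcome of a property is decided by rare events, the process may run for exponentially long before anything relevant happens. Simulation and horizon truncation then need exponentially many steps, and small one-step errors can change the answer completely.

Later work has developed grid abstractions for ω-regular objectives [DHC22, MMSS24], supermartingale proof rules [AGIR26], and abstractions that exploit a network or factored structure [LSAZ22, NMSA26]. We know of no method that guarantees a prescribed precision while overcoming both obstacles.

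In this work we overcome both for a class of stochastic hybrid systems. The continuous dynamics are piecewise affine with Gaussian noise, and policies observe the discrete location and the current polyhedral cell. Let $V^c$ be the optimal probability of acceptance by a deterministic Rabin automaton. Our main result, Theorem 3, computes a number $\hat V$ with
$$|\hat V-V^c|\le \varepsilon\,V^c(1-V^c),$$
and a finite-memory policy with the same guarantee, in randomized time
$$(\mathfrak n/\varepsilon)^{O((1+\gamma^3\log M)^2)}.$$
Here $\mathfrak n$ measures the size of the instance, including the dimension and the automaton. The parameter $\gamma$ bounds the gain of the linear parts and the conditioning of the noise, and $M$ counts the cell–mode pairs in which the continuous state is not reset. The time is polynomial for fixed $\gamma$ and $M$, and quasi-polynomial for fixed $\gamma$ alone. The matrices may be dense, the cells may have many facets, and the closed loop may be discontinuous and metastable.

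The proof has two parts. For readers interested in formal methods, the first part gives a finite abstraction whose states are short words of observations. Its transition probabilities have a multiplicative error that decays at a rate independent of the dimension. For readers interested in stochastic control, the second part gives a sensitivity bound for undiscounted problems. Its constant depends on the number of *coarse* memory classes, and not on the number of states.

We also show that the main restrictions are needed. In particular, over all state-feedback policies the problem of [TMKA17] has no algorithmic solution in this class.

Section 2 describes the models and the problem. Section 3 studies the observed process and reduces the problem to reachability. Section 4 contains the sensitivity bound and the algorithm, and Section 5 gives the lower bounds. Section 6 returns to an example and Section 7 concludes. An integration lemma is proved in the Appendix.

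## 2. Models and problem formulation

### 2.1. Model syntax and semantics

We write $[m]=\{1,\dots,m\}$. Norms are Euclidean, and $\mathbb B_R$ is the closed ball of radius $R$ about the origin.

**Definition 1.** An *affine Gaussian hybrid model* consists of:

- finite sets $Z$ of locations, $U$ of actions and $\mathcal E$ of modes;
- *cells* $C_1,\dots,C_m$, which are closed convex polyhedra covering $\mathbb R^n$, with non-empty and pairwise disjoint interiors;
- a matrix $A_e$, a vector $b_e$ and a covariance matrix $\Gamma_e$ for each $e\in\mathcal E$;
- a mode map $\mathsf e:Z\times[m]\times U\to\mathcal E$ and a stochastic kernel $J(\cdot|z,i,u)$ on $Z$;
- a labelling $\mathsf{lab}:Z\times[m]\to\Sigma$ into a finite alphabet, and an initial state $(z_0,x_0)$.

All numerical data are rational, and cells are given by linear inequalities.

Let $i_k$ be the least index of a cell containing $x_k$. After the action $u_k$ is chosen, the mode $e=e_{k+1}:=\mathsf e(z_k,i_k,u_k)$ is applied. The two components of the next state are drawn independently:
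$$x_{k+1}\sim\mathcal N(A_ex_k+b_e,\Gamma_e),\qquad z_{k+1}\sim J(\cdot|z_k,i_k,u_k).$$
This defines a labelled cdt-MP on $Z\times\mathbb R^n$ in the sense of [TMKA17].

A general policy may randomize and use the whole history of states and actions. A *cell policy* may also randomize, but uses only the observed history $(z_0,i_0,u_0,\dots,z_k,i_k)$. Its memory is not restricted.

A mode with $A_e=0$ *resets* the continuous state. A pair $(i,e)$ is *active* if $A_e\ne0$ and $e=\mathsf e(z,i,u)$ for some $z,u$. The cell $C_i$ is then also called active. We let $M$ be the number of active pairs, or $1$ if there are none.

**Assumption 1.** Integers $\gamma\ge2$ and $R\ge1$ are given such that every cell meets $\mathbb B_R$, $|x_0|\le R$, and for all $e$
$$\|A_e\|\le\gamma,\qquad |b_e|\le R,\qquad I\preceq\Gamma_e\preceq\gamma^2I.$$
Moreover, one of the following two conditions holds. Both refer to the inequality
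$$\sum_{k=1}^T|v_k|^2\le\gamma^2\sum_{k=1}^T|v_k-A_{e_k}v_{k-1}|^2, \tag{2.1}$$
for all $T\ge1$ and all modes $e_1,\dots,e_T$ such that $A_{e_2},\dots,A_{e_T}$ are non-zero.

- **(S)** Inequality (2.1) holds whenever $v_0=0$.
- **(H)** Inequality (2.1) holds whenever $v_0=v_T=0$, and every active cell lies in $\mathbb B_R$.

Condition (S) bounds the $\ell^2$-gain from the disturbance to the state. By Young's inequality it holds if all products of $k$ mode matrices have norm at most $c_k$, where $\sum_{k\ge0}c_k\le\gamma$. It thus covers every uniformly exponentially stable family.

Condition (H) admits unstable plants. Suppose that the only non-zero mode matrix is $A$, and that it has no eigenvalue on the unit circle. By Parseval's identity, the inequality in (H) then holds for $\gamma\ge\max_{|\zeta|=1}\|(I-\zeta A)^{-1}\|$.

The bound $\Gamma_e\succeq I$ fixes the units, so $R$ measures the geometry relative to the noise.

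### 2.2. Example: a large power network

We enlarge the two-subnetwork example of [TMKA17] to $n$ subnetworks, with untruncated Gaussian noise. The stored energies obey
$$x_{k+1}=0.93\,x_k+b(u_k)+w_k$$
while they remain in the box $S=[0.2,1.5]^n$. The action selects one of a fixed number of dispatch profiles, whose entries are bounded independently of $n$. The noise may be correlated across subnetworks, with covariance eigenvalues in a fixed compact subinterval of $(0,\infty)$.

The operator sees the total stored energy up to a fixed number of levels, which cuts $S$ into slabs. The complement of $S$ is cut into $2n$ polyhedra according to the first violated bound. There a reset mode is applied and a failure location is entered. Otherwise the mission ends with probability $\lambda$ at each step. The task is to stay in $S$ until the mission ends.

### 2.3. Problem formulation

A deterministic Rabin automaton (DRA) has a finite state set $Q$, an initial state $q_0$, a transition map $\mathsf t$ and pairs $(F'_j,F''_j)$ of subsets of $Q$. Its run is given by $q_{k+1}=\mathsf t(q_k,\mathsf{lab}(z_k,i_k))$. The run is accepted if, for some $j$, it visits $F_j'$ infinitely often and $F_j''$ finitely often. Every ω-regular property, and hence every LTL formula, is expressed by a DRA [BK08].

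Let $V^c$ and $V^*$ be the suprema of the acceptance probability over cell policies and over all policies, respectively. Let $\mathfrak n$ be the bit length of the model and of the automaton, plus $\gamma+R$.

**Problem 1.** Given a model, a DRA and $\varepsilon\in(0,1)$, compute $V^c$ with error at most $\varepsilon V^c(1-V^c)$. Also compute a cell policy that is optimal up to the same error.

This precision is relative for both the probability of success and that of failure. Minimization is handled by negating the property.

### 2.4. Comments on models and problem formulation

If $U$ is a singleton then $V^c=V^*$. Problem 1 is then the problem of [TMKA17] with a stronger notion of precision. This case includes the verification of a linear plant under a given piecewise affine state feedback.

With several actions, each action may stand for an affine feedback law, and a cell policy is a supervisor that switches between these laws. Under (S), noisy quantized sensors can be modelled by appending the sensor noise to the state.

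Optimization over cell policies is a partially observed problem. For general partially observed models, even finite ones, unbounded-horizon values cannot be approximated [MHC03].

## 3. The observed process

Assumption 1 is in force throughout Sections 3 and 4.

### 3.1. Observed process: characterization

A *letter* $(e,i)$ records that mode $e$ was applied and that the state landed in $C_i$. Let $\varphi_e(x,\cdot)$ be the density of $\mathcal N(A_ex+b_e,\Gamma_e)$. For a word $\omega=(e_1,i_1)\cdots(e_T,i_T)$ put
$$\mu(\omega):=\int_{C_{i_1}\times\dots\times C_{i_T}}\prod_{k=1}^T\varphi_{e_k}(x_{k-1},x_k)\,\mathrm dx_1\cdots\mathrm dx_T>0. \tag{3.1}$$
The starting point is always $x_0$, and the empty word has weight $1$. Define a distribution on $[m]$ by
$$g(i|\omega,e):=\mu(\omega(e,i))/\mu(\omega).$$

The word $\omega$ is *admissible* if $(i_{k-1},e_k)$ is active for $2\le k\le T$. A mode $e$ is *compatible* with $\omega$ if $\omega$ is empty, or $A_e=0$, or $(i_T,e)$ is active. We set
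$$\omega*(e,i):=\begin{cases}(e,i),&\text{if }A_e=0,\\ \omega(e,i),&\text{otherwise.}\end{cases}$$
For compatible $e$ this operation preserves admissibility.

Let $[\omega]_k$ consist of the last $k$ letters of $\omega$, or of all of them if there are fewer. An admissible word of length $T\ge1$ is determined by $e_1$, $i_T$ and $T-1$ active pairs. The number of admissible words of length at most $k$ is therefore at most
$$1+k|\mathcal E|mM^k. \tag{3.2}$$

**Lemma 1.** Let $\omega_0$ be empty and $\omega_{k+1}=\omega_k*(e_{k+1},i_{k+1})$. Under any cell policy, given the observed history and $u_k$, the pair $(z_{k+1},i_{k+1})$ equals $(z',i')$ with probability
$$J(z'|z_k,i_k,u_k)\,g(i'|\omega_k,e_{k+1}).$$

*Proof.* An observed history determines the modes, and cell boundaries are null sets. Its probability is thus the product of the factors of the policy, the factors of $J$, and $\mu((e_1,i_1)\cdots(e_k,i_k))$.

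If $A_e=0$ then $\mu(\alpha(e,i)\beta)=\mu(\alpha)\mu((e,i)\beta)$ for all words $\alpha,\beta$. Hence the letters preceding the last reset cancel in the conditional probability. ∎

### 3.2. Observed process: loss of memory

We use the following constants, which are not optimized:
$$\theta:=1-\frac1{2\gamma^3},\qquad B:=150\,\gamma^{15}(n+R^2),\qquad K:=10\gamma^6B.$$

Fix an admissible word of length $T$. Normalizing the measure integrated in (3.1) gives its *free path measure*. A *pinned path measure* is obtained by fixing the starting point and $x_T$ at arbitrary values, and normalizing over $C_{i_1}\times\dots\times C_{i_{T-1}}$. Both are log-concave, although the hybrid dynamics are nonlinear.

**Lemma 2.**

i. Under any pinned path measure with $T\ge2$, for all $f,f'\in\mathbb R^n$,
$$|\mathrm{Cov}(\langle f,x_1\rangle,\langle f',x_{T-1}\rangle)|\le2\gamma^4\theta^{T-2}|f||f'|.$$

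ii. If (S) holds, then $\mathsf E|x_l|^2\le B$ for all $l$, both under the free path measure and under the measure pinned at $x_0$ and $0$.

*Proof.* On the product of the cells, each measure has a density proportional to $e^{-\Phi}$, where
$$\Phi(x)=\tfrac12\sum_{k=1}^T\big|\Gamma_{e_k}^{-1/2}(x_k-A_{e_k}x_{k-1}-b_{e_k})\big|^2.$$
Its Hessian $H$ in the unfixed variables is block tridiagonal, and the off-diagonal blocks have norm at most $\gamma$. In all cases covered by the lemma, (2.1) gives $H\succeq\gamma^{-4}I$.

Take positive weights with $d_{k+1}/d_k\in\{\theta^2,\theta^{-2}\}$. Put $\langle v,v'\rangle_d=\sum_kd_k\langle v_k,v'_k\rangle$ and $\tilde v_k=d_k^{1/2}v_k$. Then
$$\langle v,Hv\rangle_d=\langle\tilde v,H\tilde v\rangle+(\theta+\theta^{-1}-2)\sum_k\langle\tilde v_k,H_{k,k+1}\tilde v_{k+1}\rangle\ge c|v|_d^2,\qquad c:=\frac1{2\gamma^4},$$
because $0\le\theta+\theta^{-1}-2\le1/(2\gamma^6)$.

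Replace the constraints by the potential $\Phi_\Lambda=\Phi+\Lambda\sum_k\mathrm{dist}(x_k,C_{i_k})^2$, where the sum runs over the unfixed variables. By dominated convergence as $\Lambda\to\infty$, it suffices to prove the bounds for the density proportional to $e^{-\Phi_\Lambda}$. The gradient of $\Phi_\Lambda$ is Lipschitz. Each penalty is convex and involves a single block, so
$$\langle x-x',\nabla\Phi_\Lambda(x)-\nabla\Phi_\Lambda(x')\rangle_d\ge c|x-x'|_d^2. \tag{3.3}$$

To prove i., take $d_k=\theta^{-2(k-1)}$. Let $X$ be a stationary solution of the Langevin equation $\mathrm dX=-\nabla\Phi_\Lambda(X)\,\mathrm ds+\sqrt2\,\mathrm d\beta_s$. Let $X'$ be a stationary solution for the potential $\Phi_\Lambda(x)-t\langle f,x_1\rangle$, driven by the same Brownian motion $\beta$. By (3.3), the difference $\Delta=X'-X$ satisfies
$$\tfrac12\tfrac{\mathrm d}{\mathrm ds}|\Delta|_d^2\le-c|\Delta|_d^2+|t||f||\Delta|_d.$$
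Hence $|\Delta(s)|_d\le e^{-cs}|\Delta(0)|_d+|t||f|/c$. Take expectations and let $s\to\infty$. It follows that the means of $x_{T-1}$ under the two stationary laws differ by at most $\theta^{T-2}|t||f|/c$. The covariance in i. is the derivative at $t=0$ of the mean of $\langle f',x_{T-1}\rangle$ under the second law, which proves the bound.

To prove ii., take $d_k=\theta^{2|k-l|}$, so that $\sigma:=\sum_kd_k\le1/(1-\theta)=2\gamma^3$. Choose points $a_k\in C_{i_k}\cap\mathbb B_R$. At $a=(a_k)$, every residual $a_k-A_{e_k}a_{k-1}-b_{e_k}$ has norm at most $2\gamma R$, including those that involve a fixed endpoint. Each block of $\nabla\Phi_\Lambda(a)=\nabla\Phi(a)$ therefore has norm at most $3\gamma^2R$.

Put $\chi^2=\mathsf E|x-a|_d^2$. Integration by parts and (3.3) give
$$n\sigma=\mathsf E\langle x-a,\nabla\Phi_\Lambda(x)\rangle_d\ge c\chi^2-3\gamma^2R\sqrt\sigma\,\chi.$$
Consequently
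$$\chi^2\le 2n\sigma/c+9\gamma^4R^2\sigma/c^2\le8\gamma^7n+72\gamma^{15}R^2.$$
Since $d_l=1$, we obtain $\mathsf E|x_l|^2\le2\chi^2+2R^2\le B$. ∎

The main result of this section holds for every admissible past, however unlikely, and for every next cell, however rare.

**Theorem 1.** Let $\omega$ be admissible and let $e$ be compatible with $\omega$. For all $k\ge2$ and $i\in[m]$,
$$\big|\log g(i|\omega,e)-\log g(i|[\omega]_k,e)\big|\le K\theta^k.$$
In particular, the numbers $g(i|\omega,e)$ are bounded away from zero.

*Proof.* Write $\omega=\alpha w$ with $w=[\omega]_k$. If $\alpha$ is empty or $A_e=0$, the left-hand side vanishes. Otherwise let $w=(e_1,i_1)\cdots(e_k,i_k)$ and $a=(e,i)$. The word $\alpha wa$ is admissible. Define
$$\kappa(\xi,\xi'):=\int_{C_{i_1}\times\dots\times C_{i_{k-1}}}\varphi_{e_1}(\xi,x_1)\cdots\varphi_{e_k}(x_{k-1},\xi')\,\mathrm dx_1\cdots\mathrm dx_{k-1}.$$

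Differentiate $\log\kappa$ in $\xi$ along $v$ and in $\xi'$ along $v'$. No factor of the integrand contains both $\xi$ and $\xi'$. The mixed derivative is therefore
$$\mathrm{Cov}\big(\langle\Gamma_{e_1}^{-1}A_{e_1}v,x_1\rangle,\ \langle A_{e_k}^\top\Gamma_{e_k}^{-1}v',x_{k-1}\rangle\big)$$
under the path measure pinned at $\xi$ and $\xi'$. By Lemma 2.i, its absolute value is at most $\vartheta|v||v'|$, where $\vartheta:=2\gamma^6\theta^{k-2}$. Integrating twice, we obtain
$$\kappa(\xi,\xi')=\frac{\kappa(\xi,0)\,\kappa(x_0,\xi')}{\kappa(x_0,0)}\,e^{r(\xi,\xi')},\qquad|r(\xi,\xi')|\le\vartheta|\xi-x_0||\xi'|. \tag{3.4}$$

Let $\mathsf m$ be the last marginal of the free path measure of $\alpha$, multiplied by $\mu(\alpha)$. Let $h$ be one of the two functions
$$1_{C_{i_k}}(\xi'),\qquad 1_{C_{i_k}}(\xi')\int_{C_i}\varphi_e(\xi',x)\,\mathrm dx.$$
Consider the integrals
$$I_1=\iint\kappa(\xi,\xi')h(\xi')\,\mathsf m(\mathrm d\xi)\,\mathrm d\xi',\qquad I_0=\iint e^{-r(\xi,\xi')}\kappa(\xi,\xi')h(\xi')\,\mathsf m(\mathrm d\xi)\,\mathrm d\xi'.$$
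For the two choices of $h$, the first integral equals $\mu(\alpha w)$ and $\mu(\alpha wa)$. By (3.4), the second equals $c_\alpha\mu(w)$ and $c_\alpha\mu(wa)$, with one and the same constant $c_\alpha>0$.

Let $\mathsf E_1$ and $\mathsf E_0$ be the expectations under the two normalized measures. Jensen's inequality gives
$$\mathsf E_0r\le\log(I_1/I_0)\le\mathsf E_1r.$$

We claim that $\xi$ and $\xi'$ have second moments at most $B$ under both measures. Under (H), they lie in active cells and hence in $\mathbb B_R$. Under (S), Lemma 2.ii applies for the following reasons:

- under $\mathsf E_1$, both are coordinates of the free path of $\alpha w$ or $\alpha wa$;
- under $\mathsf E_0$, $\xi$ is a coordinate of the path of $\alpha w$ pinned at $x_0$ and $0$, and $\xi'$ is a coordinate of the free path of $w$ or $wa$.

By (3.4) and the Cauchy–Schwarz inequality, $|\log(I_1/I_0)|\le2B\vartheta$. Subtracting the expressions for the two choices of $h$ removes $c_\alpha$ and gives the bound $4B\vartheta\le K\theta^k$.

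The last assertion follows by taking $k=2$, since there are finitely many words of length at most two. ∎

### 3.3. Automata model-checking

Let $Y=Z\times Q\times[m]$ and $y_k=(z_k,q_k,i_k)$. The *successors* of $y=(z,q,i)$ under $u$ are the triples $(z',\mathsf t(q,\mathsf{lab}(z,i)),i')$ with $J(z'|z,i,u)>0$ and $i'\in[m]$.

An *end component* is a non-empty set of pairs $(y,u)$ whose states include all successors of these pairs and form a strongly connected graph under them. It is *accepting* if, for some $j$, its $Q$-coordinates meet $F'_j$ and avoid $F''_j$. Let $G\subseteq Y$ be the set of states of accepting end components. Maximal end components, and thus $G$, can be found in polynomial time [BK08, Section 10.6].

**Lemma 3.** Under any cell policy, the acceptance probability is at most the probability of reaching $G$. One can compute in polynomial time a map $\pi_G:G\to U$ such that equality holds for every cell policy that follows $\pi_G$ from the first visit to $G$.

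*Proof.* By Lemma 1 and Theorem 1, the conditional probability of each successor is bounded away from zero. We apply the conditional Borel–Cantelli lemma. Almost surely, if $(y,u)$ occurs infinitely often, then each of its successors follows it infinitely often. The pairs that occur infinitely often thus form an end component, which is accepting if the run is. This proves the first claim.

For each $j$, list the maximal end components among those avoiding $F''_j$, and keep the ones that meet $F'_j$. Together they cover $G$. In each listed component, assign to every state an action of the component that begins a shortest path to $F'_j$ within it. At states over $F_j'$, assign any action of the component.

Let $\pi_G(y)$ be the action assigned by the first listed component containing $y$. Under $\pi_G$ the position of this component in the list never increases, so it is eventually constant. From then on $F''_j$ is avoided, and $F_j'$ is almost surely visited infinitely often. ∎

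### 3.4. Comments on the observed process

Words have been used as abstract states before. Zamani, Tkachev and Abate [ZTA16] use input sequences for incrementally stable systems. Banse et al. [BDLMJ25] use sequences of cells for uncontrolled ergodic systems, and bound the total variation error of the state distribution at a given time.

The idea that affine dynamics and log-concave likelihoods make a filter forget at a dimension-free rate appears in the work of Whiteley [W17], who proves Wasserstein contraction. Lemma 2.i is an instance of the weighted covariance method of Helffer and Ledoux (see [M14, Section 3.1]), with exponential weights as in [CT73]. Theorem 1 supplies the uniform multiplicative bound that we need, for switched dynamics and unbounded cells.

Lemma 3 is the classical end component argument [BK08]. It survives over an uncountable state space because of the uniform lower bound in Theorem 1.

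## 4. Reachability

It is natural to truncate the memory to $L$ letters. For a finite model, a relative perturbation $\delta$ of the transition probabilities changes the value by at most a constant times $\delta$ times the number of states [S03, C12]. Here there may be about $M^L$ states, while $\delta$ is about $\theta^L$. The product diverges as soon as $M\ge2$, so a different bound is needed.

### 4.1. Reachability problem: sensitivity

Consider a countable state set $\mathcal S$ with an absorbing goal state $\top$, and finite sets $U$ of actions and $O$ of outcomes. A kernel $p(o|s,u)$ draws an outcome, and the next state is a fixed function of $(s,u,o)$. Let $V(s)$ be the maximal probability of reaching $\top$ from $s$. In this subsection $\theta\in(0,1)$ is arbitrary.

**Definition 2.** The kernel $p$ has *$(N,\theta)$-fading memory* if $\mathcal S$ can be partitioned into $N$ classes with the following property. Suppose that $s,s'$ lie in one class, and that the same sequence of $t\ge0$ action–outcome pairs leads from them to $s_t,s_t'$. Then $s_t=\top$ if and only if $s_t'=\top$, and for all $u,o$
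$$p(o|s'_t,u)\le\exp\big(\tfrac1{10}(1-\theta)\theta^t\big)\,p(o|s_t,u).$$

The resolution of these classes is fixed. It does not depend on the precision that we want to reach.

**Theorem 2.** Let $p$ have $(N,\theta)$-fading memory, and let $\pi:\mathcal S\to U$ be optimal for $p$ from every state. Let $\hat p$ be a kernel with
$$|\hat p-p|\le\delta p,\qquad\delta\le\min\Big\{\frac1{8N},\frac{1-\theta}2\Big\}.$$
Suppose that under $\hat p$ and $\pi$ the set $\{\top\}\cup\{V=0\}$ is reached almost surely from every state. Then, under $\hat p$ and $\pi$, the probability of reaching $\top$ from $s$ is at least
$$V(s)-8\delta N\,V(s)(1-V(s)).$$

*Proof.* Let $P$ and $\hat P$ be the transition operators under $\pi$ for the two kernels, so that $PV=V$. With expectations taken under $p$ and $\pi$, put
$$D(s):=\mathsf E_s|V(s_1)-V(s)|,\qquad W:=(1-\theta)\sum_{t\ge0}\theta^tP^tD.$$
The perturbation costs at most $\delta D$ per step. We construct a bounded function whose drift pays for this cost.

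*Step 1: variation within a class.* We claim that for $s,s'$ in one class
$$V(s)-V(s')\le W(s)/8. \tag{4.1}$$
Starting from $s'$, play $\pi(s_t)$ at time $t$, where $s_t$ is the state that the observed outcomes would have produced from $s$. Let $\mathsf P'$ be the resulting law of the outcomes, and let $\mathsf P$ be their law from $s$ under $\pi$. Multiplying the bounds of Definition 2 gives $\mathsf P'\le e^{1/10}\mathsf P$ on infinite sequences.

By Lévy's zero–one law, $V(s_t)$ converges $\mathsf P$-a.s. to the indicator of reaching $\top$. The same then holds $\mathsf P'$-a.s.

Under $\mathsf P$, the conditional mean of $V(s_{t+1})-V(s_t)$ is zero. Definition 2 applies in both directions, so under $\mathsf P'$ this mean is at least $-\frac1{10}e^{1/10}(1-\theta)\theta^tD(s_t)$. Summing over $t$ and changing the measure, we obtain
$$V(s')\ge\lim_{t\to\infty}\mathsf E'V(s_t)\ge V(s)-\tfrac1{10}e^{1/5}W(s).$$
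This implies (4.1).

*Step 2: a function with positive drift.* For a class $c$, let $v_c$ be the infimum of $V$ over $c$. Define on $[0,1]$
$$F(v):=\sum_c\big(v\,v_c-\min\{v,v_c\}\big).$$
This function is $N$-Lipschitz and satisfies $-Nv(1-v)\le F(v)\le0$. Each summand equals $(v_c-v)^+$ plus an affine function.

By Jensen's inequality, each summand contributes non-negatively to the $P$-drift of $F(V)$. Keep only the class $c$ of the current state $s$, for which $V(s)\ge v_c$. Using (4.1), we get
$$PF(V)(s)-F(V(s))\ge\mathsf E_s(v_c-V(s_1))^+\ge\frac{D(s)}2-(V(s)-v_c)\ge\frac{D(s)}2-\frac{W(s)}8.$$
The identity $W=(1-\theta)D+\theta PW$ gives $\theta(PW-W)=(1-\theta)(W-D)$. Hence the function
$$\Psi:=F(V)+\frac{\theta}{4(1-\theta)}W$$
satisfies $P\Psi-\Psi\ge D/4+W/8$.

*Step 3: perturbation.* For bounded $f$ we have $|\hat Pf-Pf|(s)\le\delta\,\mathsf E_s|f(s_1)-f(s)|$. Therefore
$$\hat PV\ge V-\delta D,\qquad\hat PF(V)\ge PF(V)-\delta ND.$$
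Also $\hat PW\ge(1-\delta)PW\ge PW-\delta W/\theta$. It follows that
$$\hat P\Psi-\Psi\ge\Big(\frac14-\delta N\Big)D+\Big(\frac18-\frac\delta{4(1-\theta)}\Big)W\ge\frac D8.$$
The bounded function $f:=V+8\delta\Psi$ thus satisfies $\hat Pf\ge f$.

At $\top$ and on $\{V=0\}$ we have $W=0$ and $F(V)=0$, so that $f=V$ there. By optional stopping, the probability of reaching $\top$ from $s$ is at least $f(s)\ge V(s)+8\delta F(V(s))$. The lower bound on $F$ completes the proof. ∎

### 4.2. Reachability problem: computation

We can now state the main result.

**Theorem 3.** There is a randomized algorithm with the following property. Its input is a model satisfying Assumption 1, a DRA, and numbers $\varepsilon,\zeta\in(0,1)$. It returns a rational number $\hat V$ and a deterministic finite-memory cell policy $\hat\pi$. With probability at least $1-\zeta$,
$$|\hat V-V^c|\le\varepsilon V^c(1-V^c),\qquad\mathsf P^{\hat\pi}(\text{acceptance})\ge V^c-\varepsilon V^c(1-V^c).$$
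The running time is at most
$$(\mathfrak n/\varepsilon)^{O((1+\gamma^3\log M)^2)}\log(2/\zeta),$$
where the implied constant is absolute.

*Proof.* Compute $G$ and $\pi_G$. If $y_0\in G$, return $1$ and $\pi_G$. Assume from now on that $y_0\notin G$.

*Step 1: the exact model.* Let $\mathcal S$ consist of two absorbing states $\top,\bot$ and of the pairs $(y,\omega)$ with $y\in Y\setminus G$, where $\omega$ is admissible and is either empty or ends in the cell of $y$.

The outcomes are the pairs $(z',i')$ and an extra symbol $\dagger$. An outcome $(z',i')$ updates $y$ and $\omega$ as in Section 3, and leads to $\top$ if the new $y$ lies in $G$. The outcome $\dagger$ leads from $(y,\omega)$ to $\bot$. For $y=(z,q,i)$ and $e=\mathsf e(z,i,u)$, put
$$p(z',i'|(y,\omega),u):=J(z'|z,i,u)\,g(i'|\omega,e).$$
Thus $\dagger$ has probability zero at these states. At the two absorbing states we give it probability one. By Lemmas 1 and 3, the value $V$ of this model at $s_0=(y_0,\omega_0)$ is $V^c$.

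*Step 2: the two memory lengths.* Let $k_0\ge2$ be the least integer with $4K\theta^{k_0}\le(1-\theta)/10$. Group the states according to $(y,[\omega]_{k_0})$, with $\top$ and $\bot$ in classes of their own. Let $N$ be the number of classes. Then let $L\ge k_0$ be the least integer such that
$$\nu:=K\theta^L\le\frac\varepsilon{100N}.$$

*Step 3: the abstraction.* For every admissible word $w$ of length at most $L+1$, use Lemma 4 in the Appendix to compute a positive rational $\tilde\mu(w)$ within a factor $e^{\nu/2}$ of $\mu(w)$. Choose the confidence so that all estimates are correct with probability at least $1-\zeta$. We work on this event. Define $\tilde p$ like $p$, with $g$ replaced by
$$\tilde g(i|\omega,e):=\frac{\tilde\mu([\omega]_L*(e,i))}{\sum_j\tilde\mu([\omega]_L*(e,j))}.$$
This is within a factor $e^\nu$ of $g(i|[\omega]_L,e)$. By Theorem 1, it is within a factor $e^{2\nu}$ of $g(i|\omega,e)$. With $\delta:=4\nu$ we therefore have
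$$|\tilde p-p|\le\delta\min\{p,\tilde p\},\qquad\delta\le\frac{1-\theta}2,\qquad\eta:=8\delta N\le\frac\varepsilon3.$$

Since $[\omega*a]_L=[[\omega]_L*a]_L$, the kernel $\tilde p$ defines a finite Markov decision process on the pairs $(y,[\omega]_L)$ and the absorbing states. Its value $\tilde V$, and a deterministic stationary policy $\tilde\pi$ that is optimal from every state, are computable in time polynomial in its size [BK08, Section 10.6]. Both lift to $\mathcal S$. We return $\hat V=\tilde V(s_0)$ and the policy $\hat\pi$ that follows $\tilde\pi$ until $G$ is reached and $\pi_G$ afterwards.

*Step 4: both kernels have fading memory.* Start from two states of one class and apply the same $t$ action–outcome pairs. Either both are absorbed in the same state, or they have the same $y$ and the same $[\omega]_k$, where $k=k_0+t$.

In the second case, Theorem 1 shows that their values of $\log g$ differ by at most $2K\theta^k$. Their values of $\log\tilde g$ coincide if $k\ge L$, and otherwise differ by at most $2K\theta^k+2\nu\le4K\theta^k$. By the choice of $k_0$, both $p$ and $\tilde p$ have $(N,\theta)$-fading memory.

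*Step 5: comparison of the values.* Put $\phi(v):=v-\eta v(1-v)$, which is increasing on $[0,1]$.

First apply Theorem 2 to the kernel $\tilde p$ and the policy $\tilde\pi$, with $p$ as the perturbation. From each state with $\tilde V>0$, a path of uniformly bounded length leads to $\top$ under $\tilde\pi$. The kernel $p$ has the same support as $\tilde p$ and is bounded away from zero on it. The absorption hypothesis thus holds, and by Lemma 3
$$V^c\ge\mathsf P^{\hat\pi}(\text{acceptance})\ge\phi(\hat V). \tag{4.2}$$

For the other direction, modify both kernels so that $\dagger$ is drawn with probability $\lambda>0$ and the original kernel is used otherwise. The ratio bounds and the fading memory are preserved, and absorption is now certain. The modified problem for $p$ is a discounted one with finitely many actions, so it has a deterministic stationary policy that is optimal from every state.

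Let $V_\lambda$ be its value. Theorem 2 gives $\hat V\ge\phi(V_\lambda(s_0))$. As $\lambda\downarrow0$, monotone convergence under each policy shows that $V_\lambda(s_0)\uparrow V^c$. Hence
$$\hat V\ge\phi(V^c). \tag{4.3}$$

By (4.3), $V^c-\hat V\le\eta V^c(1-V^c)$. If $\hat V\ge V^c$, then (4.2) gives $\hat V\le V^c/(1-\eta)$ and
$$\hat V-V^c\le\eta\hat V(1-\hat V)\le\frac\eta{1-\eta}V^c(1-V^c).$$
Finally, the acceptance probability under $\hat\pi$ is at least $\phi(\phi(V^c))\ge V^c-3\eta V^c(1-V^c)$. Both guarantees follow.

*Step 6: running time.* Let $\varrho:=1+\gamma^3\log M$. Since $K$ is polynomial in $\mathfrak n$, the definitions and (3.2) give
$$k_0=O(\gamma^3\log\mathfrak n),\qquad\log N=O(\varrho\log\mathfrak n),\qquad L=O\big(\gamma^3\varrho\log(\mathfrak n/\varepsilon)\big).$$
Therefore $M^L=(\mathfrak n/\varepsilon)^{O(\varrho^2)}$. By the minimality of $k_0$ and $L$, we also have $1/\nu=O(N/\varepsilon+\gamma^3)$. Every step takes time polynomial in $\mathfrak n$, $L$, $M^L$ and $1/\nu$, apart from the factor $\log(2/\zeta)$ needed for the confidence. ∎

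### 4.3. Comments on the reachability problem

Multiplicative perturbation bounds that are linear in the number of states are due to O'Cinneide [O93] for Markov chains, and to Solan [S03] and Chatterjee [C12] for stochastic games. Theorem 2 replaces the number of states by the number of coarse classes. This is what allows $N$ to be fixed before $L$ is chosen.

Finite-window policies for partially observed models have been analysed under filter stability for discounted costs [KY20] and average costs [DKY23]. Golowich, Moitra and Rohatgi [GMR22] use them for quasi-polynomial planning in observable finite models over a finite horizon. These works give additive error bounds. Theorem 3 has no discount or horizon, and its error is relative.

When $M=1$ the algorithm is polynomial in $\gamma$ as well. For example, it computes the probability that a stable linear Gaussian system leaves a convex polytope into a given polyhedral cell, even when the exit time is exponentially long.

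## 5. Lower bounds

In this section the property is always that of reaching a given location. We use the undecidability of halting for deterministic two-counter machines started with zero counters [M67].

### 5.1. Lower bounds: state feedback

**Theorem 4.**

i. It is undecidable to distinguish $V^*=1$ from $V^*\le1/10$. This holds for $n=3$, with fixed cells and modes satisfying (S) with $\gamma=2$.

ii. It is NP-hard to approximate, within a factor $3$, the minimal probability over all policies of reaching a location. This holds under (S) with $\gamma=2$, with $R$ polynomial in $n$, and with a single, bounded active cell.

*Proof.* For i., write $x=(x^0,x^1,x^2)$, and take $x_0=0$, $b_e=0$ and $\Gamma_e=I$. There is one reset mode. For each update $a\in\{(0,0),(\pm1,0),(0,\pm1)\}$ there is a mode with matrix $\frac18\mathrm{diag}(1,4^{a_1},4^{a_2})$. All norms are at most $1/2$. Let $h=10^4$. The cells are cut out by the plane $x^0=h$ and the planes $x^j=cx^0$, for $j=1,2$ and $c\in\{0.9,1.1,2\}$.

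Given a two-counter machine, the locations are its instructions together with *wait*, *halt* and *fail*. The last two are absorbing, and the goal is *halt*. The process starts in *wait*, where it keeps applying the reset mode. If $x^0\ge h$ and $0.9\le x^j/x^0\le1.1$ for $j=1,2$, the controller may instead *start*. This applies the update $(0,0)$ and moves to the first instruction. Actions have no effect afterwards.

At an instruction, the process moves to *fail* if $x^0<h$. Otherwise it executes the instruction, reading counter $j$ as zero when $x^j<2x^0$, and applies the mode of the resulting update.

Let $\xi$ be the state at the start, and count time from then. Let $c_j(t)$ be the counters of the correct computation, and put $c_0(t)=0$ and $\bar x^j_t=8^{-t}4^{c_j(t)}\xi^j$. As long as the simulation is correct, the noise vectors $w_s$ satisfy
$$x_t^j/\bar x^j_t=1+\sum_{s=1}^tw^j_s/\bar x^j_s,\qquad j=0,1,2. \tag{5.1}$$
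If these ratios lie in $[0.9,1.1]$, then $x_t^j/x^0_t<1.4$ when $c_j(t)=0$, and $x_t^j/x_t^0>2.9$ otherwise. All tests are then answered correctly.

Suppose that the machine halts. The controller can wait for a starting state with $\xi^0$ as large as it likes, and this takes an almost surely finite time. By (5.1), the probability of reaching *halt* tends to one as $\xi^0\to\infty$. Hence $V^*=1$.

Suppose that it does not halt. Let $T$ be the first time at which $\bar x^0_T\le h/2$, so that $\bar x^0_T>h/16$. Since $\bar x^j_s\ge0.9\,\bar x^0_s$,
$$\mathsf E\sum_{j=0}^2\sum_{s=1}^T\frac{|w_s^j|}{\bar x^j_s}\le\frac3{0.9}\cdot\frac87\cdot\frac{16}h<\frac1{100}.$$
With probability at least $0.9$, all ratios in (5.1) therefore stay in $[0.9,1.1]$ up to time $T$. On this event the simulation is correct until it moves to *fail*, and the test at time $T$ forces this move at the latest. The bound holds for every $\xi$, so $V^*\le1/10$.

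For ii., take a 3-CNF formula in $n$ variables, with distinct variables in each clause. The first step draws $x\sim\mathcal N(0,I)$. If $x\notin[-2,2]^n$, the process enters a safe absorbing location. Otherwise the controller picks a clause. The corresponding matrix places half the values $\pm x^j$ of its literals in the first three coordinates, and standard Gaussian noise is added. The process then enters the failure location if one of these three coordinates exceeds $h=5n+8$, and the safe location otherwise. This needs $O(n)$ cells, and all other steps use the reset mode.

Let $\tau$ be the standard Gaussian tail function. If the formula is unsatisfiable, the controller can always pick a clause whose literal values are all non-positive. Failure then has probability at most $3\tau(h)$.

If the formula is satisfiable, fix a satisfying assignment. With probability at least $8^{-n}$, all its true literals have values in $[1,2]$. Every policy then fails with probability at least
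$$8^{-n}\tau(h-\tfrac12)\ge8^{-n}e^{(h-1/2)/2}\tau(h)\ge42\,\tau(h),$$
where we used $-\tau'(t)/\tau(t)\ge t$. An approximation within a factor $3$ separates the two cases. ∎

### 5.2. Lower bounds: the assumptions on the model

**Theorem 5.** The following statements hold for models with a single action.

i. If singular covariances are allowed, it is undecidable to distinguish $V^c=1$ from $V^c=0$. This holds for $n=6$, with fixed cells and a single mode of norm $1/2$.

ii. If $M\le4$ but $\gamma$ is unrestricted, it is PSPACE-hard to distinguish $V^c\ge0.9$ from $V^c\le0.1$, with the input size measured by $\mathfrak n$.

iii. Suppose that for $\gamma=2$ and unrestricted $M$ this distinction can be made in randomized time polynomial in $\mathfrak n$. Then 3-SAT in $r$ variables can be decided in randomized time $2^{O(\sqrt r)}$.

*Proof.* For i., let $x_k=(w_k,w_{k-1}/2)$, where the vectors $w_k=(c^1_k,c^2_k,r_k)$, $k\ge1$, are independent standard Gaussians and $x_0=0$. The locations are the instructions of a two-counter machine and an initial location. From the initial location the process moves to the first instruction when $|c^1_k|,|c^2_k|\le r_k\le1/8$.

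At an instruction, counter $j$ is read as zero when $c^j_{k-1}<1/2$. This determines an update $a$. The process moves to the next instruction if
$$|c^j_k-c^j_{k-1}-a_j|\le r_k\le r_{k-1}/2,\qquad j=1,2,$$
and otherwise returns to the initial location. All these conditions come from a fixed arrangement of hyperplanes.

Within one attempt the accumulated counter errors are at most $1/4$, so all tests are correct. If the machine does not halt, the halting location is never reached. If it halts, each attempt has bounded length, uses fresh noise, and succeeds with a fixed positive probability. The halting location is then reached almost surely.

For ii. and iii., consider a halting deterministic machine with finite control $Z$ and a queue of $\ell\ge2$ symbols from $[a]$. Its first $\ell$ steps fill the queue. Each later step removes the oldest symbol and appends a new one. The machine stops within $T=\ell+|Z|a^\ell$ steps.

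Take $n=\ell$, $x_0=0$ and $\Gamma_e=I$. Let every mode matrix be $\rho\in\{1/2,1\}$ times the nilpotent shift that sends coordinate $j$ to coordinate $j+1$. The mode that appends $\sigma\in[a]$ has offset $\sigma\Delta\rho^{1-\ell}$ in the first coordinate. The cell $C_\sigma$ consists of the states whose last coordinate is nearest to $\sigma\Delta$ among $\Delta,\dots,a\Delta$. The locations follow the finite control, which reads the current cell as the oldest symbol.

Exactly $\ell$ steps after $\sigma$ is appended, the last coordinate equals $\sigma\Delta$ plus a centred Gaussian of variance at most $\ell$. The probability of any wrong reading is thus at most $2Te^{-\Delta^2/(8\ell)}$. This is at most $0.1$ for an integer $\Delta=O(\sqrt{\ell\log T})$. The model has $M\le a^2$, and we may take $R=a\Delta\rho^{1-\ell}$.

For ii., take $a=2$ and $\rho=1$, so that (S) holds with $\gamma=\ell$. A queue machine of polynomial size simulates a polynomial-space Turing machine, with one rotation of the queue per step.

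For iii., take $a=2^\ell$ and $\rho=1/2$, so that (S) holds with $\gamma=2$. The queue stores an assignment to $r=\ell^2$ variables. A control of size polynomial in $\ell$ can test all assignments, using one rotation per clause and one to increment the assignment. The resulting instance has $\mathfrak n=2^{O(\ell)}$. ∎

### 5.3. Comments on the lower bounds

Simulating machines by piecewise affine maps is a standard technique [KCG94], as is the link between perturbed dynamics and bounded space [AB01].

In Theorem 4.i, the controller waits for a very large fluctuation and uses it as a nearly noiseless initial condition. A cell policy cannot recognize such a fluctuation, as Lemma 2.ii shows. For these models, partial observation is therefore easier than full observation, which reverses the usual situation for finite models.

The conclusion of Theorem 5.iii contradicts the randomized exponential time hypothesis. Under the usual complexity assumptions, the exponent in Theorem 3 must thus depend on both $\gamma$ and $M$. We do not claim that our dependence on them is optimal.

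## 6. Case study

We apply the theory to the network of Section 2.2. After rescaling, condition (S) holds with $\gamma$ independent of $n$, and $R=O(\sqrt n)$. Only the slabs of $S$ are active. Hence $M$ is at most the number of energy levels times the number of dispatch profiles, although the box $S$ constrains all $n$ coordinates.

Theorem 3 returns a dispatch policy whose failure probability is at most $1+\varepsilon$ times the optimum over all cell policies. The time needed is polynomial in $n$, $1/\varepsilon$ and the bit length of the data. In particular, the mission may have expected length $1/\lambda=2^n$, and the failure probability may be exponentially small. For comparison, a grid with only two intervals per subnetwork already has $2^n$ cells.

With the constants proved here the degree of the polynomial is very large. This is a statement about complexity, and we report no numerical experiment.

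## 7. Conclusions

We have considered quantitative model-checking of piecewise affine Gaussian hybrid systems against arbitrary ω-regular properties. Over cell policies, and for fixed $\gamma$ and $M$, the problem can be solved to relative precision in time polynomial in the dimension, without any bound on hitting times. Over all policies it cannot be solved by any algorithm.

The positive result combines the log-concavity of conditioned paths with a sensitivity bound for processes with fading memory. The latter does not depend on the Gaussian structure. It would be of interest to verify its hypothesis for other noise laws and for nonlinear modes, and to choose the memory length adaptively so that the method becomes practical.

## Appendix A. Auxiliary results

The next lemma is a case of log-concave integration [AK91]. To make its dependence on the data explicit, we derive it from the following theorem of Dyer, Frieze and Kannan [DFK91].

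Let a convex body be given by a membership oracle, together with a ball inside it and a ball containing it. Then its volume can be estimated with relative error $\nu$ and failure probability at most $1/4$. The time is polynomial in the dimension, in $1/\nu$ and in the bit length of the two balls.

**Lemma 4.** Let Assumption 1 hold, let $w$ be a word of length $T$, and let $\nu,\zeta\in(0,1)$. With probability at least $1-\zeta$, the weight $\mu(w)$ can be computed within a factor $e^{\nu/2}$ in time $\mathrm{poly}(\mathfrak n,T,1/\nu)\log(2/\zeta)$.

*Proof.* Let $C$ be the product of the cells of $w$, and let $\Phi\ge0$ be the quadratic function from the proof of Lemma 2. Then $\mu(w)=c\int_Ce^{-\Phi}$, where the constant $c=\prod_k\det(2\pi\Gamma_{e_k})^{-1/2}$ can be approximated in polynomial time.

Each cell meets $[-R-1,R+1]^n$ in a full-dimensional rational polytope. Linear programming finds in it a ball of radius $2^{-\mathrm{poly}(\mathfrak n)}$. On the product of these balls $\Phi\le\mathrm{poly}(\mathfrak n,T)$, and hence $\log(1/\mu(w))\le\mathrm{poly}(\mathfrak n,T)$.

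Since $c\int_{\mathbb R^{nT}}e^{-\Phi/2}=2^{nT/2}$, the free path measure satisfies $\mathsf Ee^{\Phi/2}\le2^{nT/2}/\mu(w)$. It follows that $\mathsf E\Phi^2\le\mathrm{poly}(\mathfrak n,T)$.

For an integer $r\ge1$, consider the convex body
$$\big\{(x,t)\in C\times[0,\infty)^r:\ t_j+\Phi(x)/r\le1\text{ for all }j\big\}.$$
Its volume is $\int_C(1-\Phi/r)_+^r$. For $u\ge0$ we have
$$e^{-u}(1-u^2/r)\le(1-u/r)_+^r\le e^{-u}.$$
The volume thus approximates $\int_Ce^{-\Phi}$ with relative error at most $\mathsf E\Phi^2/r$.

Choose $r$ polynomial in $\mathfrak n$, $T$ and $1/\nu$, so that this error is at most $\nu/10$ and $\Phi\le r/2$ on the product of the balls. The body then contains a known ball of radius $2^{-\mathrm{poly}}$. It also lies in a ball of radius $2^{\mathrm{poly}}$, because $\Phi(x)\le r$ implies $|x_k|\le\gamma|x_{k-1}|+R+\gamma\sqrt{2r}$.

Membership is decided by rational arithmetic, so the volume theorem applies. Taking the median of $O(\log(2/\zeta))$ independent estimates gives the required confidence. ∎
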